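\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rm}{Remark}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Dolgachev surfaces without $1$- and $3$-handles, by cutting in half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $E(1)_{2,3}$ belongs to an infinite family of exotic copies of $E(1)$ which need no $1$- or $3$-handles. The proof uses no handle slides, applies to knot surgery along any knot of bridge number at most four, and leads to explicit pictures.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Whether every closed simply connected smooth $4$-manifold can be built without $1$- and $3$-handles is a long-standing question. Harer, Kas and Kirby \cite{hkk} proposed as a counterexample the Dolgachev surface $E(1)_{2,3}$, an exotic copy of $E(1)=\CP^2\#\,9\overline{\CP}{}^2$. Yasui \cite{y} removed its $1$-handles. Akbulut removed both its $1$- and $3$-handles \cite{a1}, and then extended this to an infinite family of knot surgeries $E(1)_K$ \cite{a2}, by long sequences of Kirby moves. Later Monden and Yabuguchi \cite{my} treated the $(2,2n+1)$ torus knots, and Lee and Yun \cite{ly} treated fibered $2$-bridge knots and Stallings knots. For a fibered knot of genus $g$, these two papers start from the monodromy of a genus $2g$ Lefschetz fibration on $E(1)_K$, cut the base in two, and slide handles until the $4g$ $1$-handles of each half cancel. Here we prove the theorem of \cite{a2}, in the following stronger form, without any such computation.

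\begin{Thm}
If $K\subset S^3$ has bridge number at most $4$, then $E(1)_K$ has a handle decomposition with one $0$-handle, ten $2$-handles and one $4$-handle. In particular this holds for $X_n=E(1)_{2,2n+1}$, $n=1,2,\dots$, which are mutually non-diffeomorphic exotic copies of $E(1)$ with $X_1=E(1)_{2,3}$ (Figure 1 shows their handlebodies).
\end{Thm}

The plan is as follows. The manifold $E(1)_K$ is the union of a fiber complement $N\subset E(1)$ and $S^1\times Y$, where $Y$ is the knot exterior, and the gluing map does not matter. So we glue the elliptic fiber to the torus $\partial Y$, and the boundary of the base disk to the factor $S^1$. Cutting this disk in half then cuts $E(1)_K$ into two pieces, each of which is $I\times Y$ with six $2$-handles attached. Four of the six are attached along meridians of $K$, and these cancel the $1$-handles of $I\times Y$ on sight.

The new step is this choice of gluing and the splitting it produces. The idea of clearing the $1$-handles from two halves separately is that of \cite{my} and \cite{ly} (compare also \cite{b}). The piece $I\times Y$ is the slice $1$-handle of \cite{a1}, where meridional vanishing cycles are already used to cancel $1$-handles. Tange \cite{t} used them with bridge presentations to remove the $1$-handles (but not the $3$-handles) of $E(1)_K$ up to bridge number $9$.

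\section{Construction}

We use three standard facts about elliptic surfaces; see \cite[Chapters 3 and 8]{gs}.

\begin{enumerate}
\item[(i)] Up to diffeomorphism there is only one pair consisting of a relatively minimal elliptic surface over $S^2$, with Euler characteristic $12$ and no multiple fibers, and a regular fiber in it. This pair $(E(1),F)$ carries a Lefschetz fibration with monodromy $(ab)^6$, where $a,b\subset F$ are curves meeting once.
\item[(ii)] For coprime $p,q$, the manifold $E(1)_{p,q}$ obtained by logarithmic transforms on two regular fibers depends only on the multiplicities $p,q$.
\item[(iii)] The manifolds $E(1),E(1)_{2,3},E(1)_{2,5},\dots$ are all homeomorphic, and no two are diffeomorphic \cite{d,fm,ov}.
\end{enumerate}

Let $N$ be the exterior of $F$ in $E(1)$, and $Y$ the exterior of $K$ in $S^3$. By definition \cite{fs1}, $E(1)_K=N\cup(S^1\times Y)$, glued by a certain diffeomorphism of $3$-tori.

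\medskip

\emph{Every gluing gives the same manifold.} We may reflect the factor $S^1$, so it is enough to know that every orientation preserving diffeomorphism of $\partial N$ extends over $N$. This is classical (see \cite{m} and \cite[\S 8.3]{gs}), and we recall the reason. By (i), $E(1)$ is the minimal resolution of the quotient of $T^2\times\CP^1$ by $(x,w)\mapsto(-x,1/w)$. Remove a neighborhood of the fiber over $\{0,\infty\}$ and write $w=e^{s+i\theta}$. This exhibits $N$ as the resolution of the eight singular points of
\[
\bigl(T^3\times[-1,1]\bigr)/\pm1, \qquad\text{with } \partial N=T^3\times\{1\}.
\]
An orientation preserving diffeomorphism of $T^3$ is isotopic to some $A\in SL(3,\mathbb Z)$ \cite{w}. The map $A\times\mathrm{id}$ commutes with $-1$, and in flat coordinates centered at the fixed points it is linear. Since $GL^+(4,\mathbb R)$ is connected, an equivariant isotopy supported near the fixed points makes it a translation near each of them. Translations are holomorphic, so the map now lifts to $N$, as required.

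\medskip

\emph{Next we cut $E(1)_K$ in half.} Take the Lefschetz fibration $\pi:N\to D^2$ of (i). Its boundary is the product $S^1\times F$, where $S^1=\partial D^2$. The braid relation $bab=aba$ turns $ababab$ into $aabaab$. Hence there are disjoint arcs from successive points $t_1,\dots,t_{12}\in S^1$ to the twelve critical values, with vanishing cycles
\[
c_1,\dots,c_{12}\;=\;a,a,b,a,a,b,\;\;a,a,b,a,a,b .
\]
Identify $F$ with $\partial Y$ so that $a$ is a meridian of $K$, and glue $\partial N=S^1\times F$ to $S^1\times\partial Y$ by the product map. By the previous paragraph the result is $E(1)_K$.

Split $D^2$ into half-disks $D_-$ and $D_+$, containing the first six and the last six arcs, and put $I_\pm=D_\pm\cap S^1$. Then
\[
E(1)_K=Z_-\cup_\partial Z_+,\qquad Z_\pm=(I_\pm\times Y)\cup\pi^{-1}(D_\pm).
\]
The half-disk $D_\pm$ is a regular neighborhood of $I_\pm$ together with its six arcs. So $\pi^{-1}(D_\pm)$ is a collar on $I_\pm\times F$ with one $2$-handle for each critical point \cite[\S 8.2]{gs}. In other words, \emph{each $Z_\pm$ is $I\times Y$ with six $2$-handles attached along curves $\{t_i\}\times c_i$, which lie in different levels of $I\times\partial Y$, and four of these curves are meridians of $K$.}

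\medskip

\emph{Now we cancel the $1$-handles.} Put $K$ in $k$-bridge position with $k\le4$. Let $B$ be the lower ball, $\alpha_1,\dots,\alpha_k$ the arcs of $K$ in it, and $H=B\cap Y$. The bridge disks $\Delta_1,\dots,\Delta_k$ of these arcs cut $H$ into a ball. The meridian $\mu_i\subset\partial H\cap\partial Y$ of $\alpha_i$ crosses $\Delta_i$ once and misses the other disks. In the upper ball, $k-1$ disks separate the upper arcs from one another. So $Y$ is obtained from $H$ by attaching $k-1$ three-dimensional $2$-handles along curves in the bridge sphere, away from the $\mu_i$.

Multiplying by $I$, we see that $I\times H$ is a $0$-handle with $k$ $1$-handles whose belt spheres are $\partial(I\times\Delta_i)$, and that $I\times Y$ is $I\times H$ with $k-1$ $2$-handles. Choose $k$ of the four meridians above, and isotope them to $\mu_1,\dots,\mu_k$, each within its own level $\{t\}\times\partial Y$. The $i$-th curve now meets the $i$-th belt sphere once and misses the others. Therefore these $k$ $2$-handles cancel all the $1$-handles, and $Z_\pm$ is a $4$-ball with
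\[
(k-1)+(6-k)=5
\]
$2$-handles. Turning $Z_+$ upside down, we get a decomposition of $E(1)_K$ with one $0$-handle, ten $2$-handles and one $4$-handle.

\medskip

\emph{Torus knots give the Dolgachev surfaces.} This is known (see \cite{fs2,t}), and it also follows from the freedom in the gluing. The exterior $Y$ of $T_{p,q}$ is Seifert fibered over a disk with two exceptional fibers, of orders $p$ and $q$. That is, it is obtained from $S^1\times D^2$ by Dehn surgeries of multiplicities $p$ and $q$ on two circles $S^1\times\{pt\}$. After multiplication by $S^1$, these surgeries become logarithmic transforms on two fibers of $T^2\times D^2$. By (ii), $E(1)_{p,q}$ is a union of $N$ and $S^1\times Y$, so it is $E(1)_{T_{p,q}}$. The knots $T_{2,2n+1}$ have two bridges, and (iii) distinguishes the manifolds $X_n=E(1)_{2,2n+1}$ from each other and from $E(1)$. This proves everything in the theorem except for the picture.

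\medskip

\emph{Finally we draw the handlebodies.} Let $k=2$, so that $Y=H\cup h$ for a single $2$-handle $h$, attached along a curve $r$. Let $\tau$ be the cocore of $h$, with endpoints $p_1,p_2\in\partial Y$. Take for $b$ a longitude of $K$ that runs along the tubes around $\alpha_1,\alpha_2$ and along the bridge sphere under the two upper arcs. The two-holed torus $\partial H-\nu(r)$ is a regular neighborhood of the chain $\mu_1,b,\mu_2$, and its holes surround $p_1$ and $p_2$. The chain relation \cite[\S 4.4]{fam} says that $(\mu_1\mu_2b)^4$ is the product of the two boundary twists. Hence our fibration $(aab)^4$ of $E(1)$ has two disjoint sections $s_1,s_2$ of square $-1$, passing through $p_1,p_2$, and in their complement the vanishing cycles are $\mu_1,\mu_2,b$ repeated four times.

This time cut $D^2$ unevenly, so that $D_+$ contains only the first two critical values. As above, the handles along $\mu_1,\mu_2$ turn $I_+\times H$ into a $4$-ball. So $Z_+$ is a $4$-ball with the single $2$-handle $I_+\times h$, and upside down it is one $2$-handle and a $4$-handle. To locate this $2$-handle, note that the cocores of $I_\pm\times h$ in $Z_\pm$ are the two halves of the sphere
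\[
(S^1\times\tau)\cup(s_1\cap N)\cup(s_2\cap N).
\]
The product framing of $S^1\times\tau$ shows that this sphere has square $s_1^2+s_2^2=-2$. So the $2$-handle is attached to $Z_-$ along a small meridian of $r$, with framing $-2$. Thus $E(1)_K$ consists of $I\times H$, a $4$-handle, and $2$-handles along $r$, along its $(-2)$-framed meridian, and along the curves
\[
b,\ \mu_1,\mu_2,\ b,\ \mu_1,\mu_2,\ b,\ \mu_1,\mu_2,\ b
\]
in successive levels of $I\times\partial H$. The curve $r$ has the surface framing, and these ten curves have the surface framing minus one.

Now $I\times H$ is the $4$-ball $I\times B$ with the two disks $I\times\alpha_i$ carved out. So its dotted circles are the arcs $\alpha_i$, closed up by their mirror images in the bridge sphere. The levels of $I\times\partial H$ appear as nested copies of $\partial H$ inside $H\subset S^3$. Since $r$ misses the ten curves, we can leave it on the bridge sphere, with framing $0$. (To match orientations we may have to reflect $S^1$ in the gluing. This reverses the list of ten curves, which does not change the link.) For $K=T_{2,2n+1}$ we use the plat with $2n+1$ right-handed half twists in its two middle strands, and we choose $b$ with $\mathrm{lk}(b,K)=4n+2$. The result is Figure 1, in which the first pair $\mu_1,\mu_2$ cancels the two $1$-handles and there are no $3$-handles. \qed

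\begin{Rm}
Since $T_{p,q}$ has bridge number $\min(p,q)$, Theorem 1 covers every $E(1)_{p,q}$ with $\min(p,q)\le4$. The knot does not have to be fibered, and the last construction draws $E(1)_K$ for every $2$-bridge knot. For instance, the twist knots give a second infinite family starting with $E(1)_{2,3}$; its members are distinguished by their Seiberg--Witten invariants \cite{fs2}.
\end{Rm}

\begin{Rm}
The freedom to reglue is special to $E(1)$. So this argument does not recover the results of \cite{my} and \cite{ly} on $E(m)_K$ for $m\ge2$.
\end{Rm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
    over/.style={preaction={draw=white,line width=3.5pt}}]
% back halves of the small circles
\foreach \s in {-1,1}{\foreach \j in {1,2,3}{
  \pgfmathsetmacro{\w}{0.125*(\j+1)}
  \draw[blue] ({\s*(3.7-0.125*\j)+\w},{0.7*\j-0.3})
    arc[start angle=0,end angle=180,x radius=\w,y radius=0.16];}}
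\draw[red] (-0.05,4.6)
  arc[start angle=0,end angle=180,x radius=1.95,y radius=0.3];
\draw[red] (-2,4.52)
  arc[start angle=90,end angle=270,x radius=0.13,y radius=0.22];
% dotted circles and the four longitudes
\foreach \x in {-2,2}{
  \draw[over,very thick] (\x+1.7,0) -- (\x+1.7,6.1)
    arc[start angle=0,end angle=180,x radius=1.7,y radius=0.7]
    -- (\x-1.7,0) arc[start angle=180,end angle=360,radius=1.7];
  \fill (\x,6.8) circle[radius=0.09];
  \foreach \R in {1.45,1.2,0.95,0.7}{
    \draw[over] (\x+\R,0) -- (\x+\R,2.4)
      arc[start angle=0,end angle=180,radius=\R]
      -- (\x-\R,0) arc[start angle=180,end angle=360,radius=\R];}}
% front halves of the small circles
\foreach \s in {-1,1}{\foreach \j in {1,2,3}{
  \pgfmathsetmacro{\w}{0.125*(\j+1)}
  \draw[over,blue] ({\s*(3.7-0.125*\j)-\w},{0.7*\j-0.3})
    arc[start angle=180,end angle=360,x radius=\w,y radius=0.16];
  \node[blue] at ({\s*4.15},{0.7*\j-0.3}) {$-1$};}}
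\draw[over,red] (-3.95,4.6)
  arc[start angle=180,end angle=360,x radius=1.95,y radius=0.3];
\draw[over,red] (-2,4.08)
  arc[start angle=-90,end angle=90,x radius=0.13,y radius=0.22];
% twist boxes and framings
\draw[fill=white] (-1.5,0.8) rectangle (1.5,1.6);
\node at (0,1.2) {$2n+1$};
\draw[fill=white] (-1,5.3) rectangle (1,5.9);
\node at (0,5.6) {$-(2n+1)$};
\node at (-2,-0.1) {\small $4n+1$};
\node[red] at (-4.2,4.6) {$0$};
\node[red] at (-1.55,4.55) {\small $-2$};
\end{tikzpicture}
\caption{$X_n=E(1)_{2,2n+1}$, with the $4$-handle omitted. The boxes count right-handed half twists of all the strands entering them. The four thin black curves are the copies of $b$, each with framing $4n+1$. The $0$-framed curve is $r$. On each side the three $(-1)$-framed meridians encircle the dotted strand together with one, two and three copies of $b$; the smallest one cancels the $1$-handle. Ten $2$-handles remain.}
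\end{figure}

\end{document}
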